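\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\vp}{\varphi}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Infinite Posets in Spectra of Noetherian UFDs]{The Spectrum of Every Noetherian Domain is Isomorphic to a Saturated Subset of the Spectrum of a Noetherian UFD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
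We prove that every Noetherian domain is the quotient of a Noetherian unique factorization domain by a prime element. Hence a poset of any cardinality is isomorphic to a saturated subset of the spectrum of a Noetherian UFD as soon as this holds for some Noetherian domain. We also characterize combinatorially the countable posets that are isomorphic to saturated subsets of spectra of quasi-excellent domains, and those that are isomorphic to saturated subsets of spectra of local UFDs.
\end{abstract}

\maketitle

\section{Introduction}

The posets that arise as prime spectra of commutative rings were determined by Hochster \cite{Hochster}, but no such description is known for Noetherian rings. One can ask instead which posets \emph{occur} in a Noetherian ring, meaning that they embed in its spectrum in a way that preserves saturated chains. Nagata \cite{Nagata} found the first noncatenary posets that do, and Heitmann \cite{H79} showed that every finite poset occurs in a Noetherian domain. Heitmann later constructed a noncatenary Noetherian UFD \cite{H93}. Colbert and Loepp \cite{CL} then proved that every finite poset occurs in a Noetherian UFD, and also in a quasi-excellent domain. Baron and Loepp \cite{BL} sharpened this by determining which finite posets occur in a local UFD of the same dimension. For infinite posets, the results we know of concern particular families. Bonat and Loepp \cite{Bonat} and Dugan and Loepp \cite{Dugan}, for instance, construct local UFDs that are noncatenary at infinitely many places.

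In this article we remove the finiteness hypothesis. This changes the question, because an infinite poset can fail to occur in any Noetherian ring. For example, let $X$ be the union, over $i\geq 1$, of saturated chains
\[
x<w<y_i \qquad\text{and}\qquad x<u_i<v_i<y_i .
\]
If $X$ occurred in a Noetherian ring, a theorem of McAdam \cite{McAdam} would give $\height(y_i/x)=2$ for almost all $i$, which the second chain forbids. So the most one can hope for is that unique factorization adds no obstruction to those already present in Noetherian domains.

Our first main result, Theorem \ref{MainUFD}, says that this is the case: \emph{a poset of arbitrary cardinality occurs in a Noetherian UFD if and only if it occurs in a Noetherian domain}. The reason is ring-theoretic. We show that every Noetherian domain $R$ has the form $A/zA$, where $A$ is a Noetherian UFD and $\dim A=\dim R+1$. The statement about posets extends to every Noetherian ring whose irreducible components have a common characteristic, at the cost of two dimensions rather than one. Both bounds are sharp.

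It remains to ask which posets do occur. In the example above, the lengths of chains from $x$ to a general element $y$ above $w$ ought to be the sums of the lengths from $x$ to $w$ and from $w$ to $y$, and they are not. We axiomatize this requirement in the notion of a \emph{length system} (Definition \ref{LS}). Theorem \ref{MainQE} states that \emph{a countable poset occurs in a quasi-excellent domain if and only if it has a length system}. Theorem \ref{MainLocal} states that \emph{a countable poset occurs in a local UFD if and only if it has a bounded length system}, and that the same condition describes the countable posets occurring in quasi-excellent local domains and in arbitrary local rings. The characteristic of the domains can be prescribed. A finite poset trivially has a bounded length system, so both main theorems of \cite{CL} are special cases. Examples show that neither ``countable'' nor ``local'' can be deleted. We do not obtain a combinatorial criterion for uncountable posets or for general nonlocal Noetherian rings. We also do not know whether the hypothesis on characteristics in Theorem \ref{MainUFD} is needed.

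Section \ref{Prelims} introduces length systems. In Section \ref{Gluing} we realize a countable length system in a quasi-excellent domain, and in Section \ref{Lifting} we lift Noetherian domains to UFDs. In Section \ref{FromRings} we extract length systems from quasi-excellent rings and from local rings. Section \ref{Main} contains the main results and the examples.

\vspace{.2cm}

\noindent{\bf Notation.} Rings are commutative with $1$, and local rings are Noetherian. The completion of a local ring $R$ is $\widehat R$. For an ideal $J$, we write $\Min(J)$ for the set of primes minimal over $J$. Finite sets count as countable. For sets of integers, $U+V=\{u+v : u\in U,\ v\in V\}$, which is empty if $U$ or $V$ is. In a poset, ``above'' means $\geq$ and ``below'' means $\leq$. Standard facts on flatness, completions and chain conditions can be found in \cite{Matsumura}.

\section{Preliminaries}\label{Prelims}

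We begin with the terminology of \cite{CL}.

\begin{definition}
In a poset, $y$ \emph{covers} $x$ if $x<y$ and nothing lies strictly between them. A map $\vp$ of posets is an \emph{embedding} if $x\le y\iff \vp(x)\le\vp(y)$. It is a \emph{saturated embedding} if it also takes covers to covers, and its image is then a \emph{saturated subset}. We say that $X$ \emph{occurs in} a ring $R$ if there is a saturated embedding $X\to\Spec R$.
\end{definition}

In the next definition, $L(x,y)$ models the set of dimensions of the irreducible components of the completion of $(R/x)_y$.

\begin{definition}\label{LS}
Let $Y$ be a poset that has a least element $o$ and satisfies the ascending chain condition. Suppose that a finite set $L(x,y)$ of nonnegative integers is given for all $x,y\in Y$. We call $Y$ a \emph{length system} if the following hold.
\begin{enumerate}
\item[(L1)] $L(x,y)\ne\emptyset$ if and only if $x\le y$, and $0\in L(x,y)$ only if $x=y$.
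\item[(L2)] $L(x,y)+L(y,z)\subseteq L(x,z)$ for all $x,y,z$.
\item[(L3)] For all $x,w$ there is a finite set $B(x,w)\subseteq\{b : b\ge x,\ b>w\}$ with the following property. If $y\ge w$ and $y$ is above no element of $B(x,w)$, then
\[
L(x,y)=L(x,w)+L(w,y),
\]
and when $x=w$ this set has exactly one element.
\end{enumerate}
The system is \emph{bounded} if the sets $L(x,y)$ have a common upper bound. A poset $X$ \emph{has a (bounded) length system} if it is a subposet of a (bounded) length system in which $L(x,y)=\{1\}$ whenever $y$ covers $x$ in $X$.
\end{definition}

Note that $L(x,x)=\{0\}$, since this set is finite, nonempty and closed under addition.

\begin{example}\label{finite}
A finite poset with a least element is a bounded length system. Take $L(x,y)$ to be the set of lengths of saturated chains from $x$ to $y$, and $B(x,w)=\{b : b\ge x,\ b>w\}$. So every finite poset has a bounded length system.
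\end{example}

\begin{lemma}\label{ends}
\begin{enumerate}
\item Suppose $Y$ satisfies Definition \ref{LS} except that it may lack a least element, and every element is above a member of a finite set $Y_0$. Then $Y$ extends to a length system, which is bounded if $Y$ is.
\item A bounded length system extends to one with a greatest element.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adjoin a least element $o$ and put $L(o,y)=\bigcup_{u\in Y_0}(1+L(u,y))$ for $y\in Y$. The axioms hold with $B(o,w)=\bigcup_{u\in Y_0}B(u,w)$ and $B(x,o)=\{x\}$ for $x,w\in Y$, and $B(o,o)=Y_0$.

(2) Let $d$ be a bound and $h(x)=\max L(o,x)$. Adjoin a greatest element $\infty$ and put $L(x,\infty)=\{1,\dots,d+1-h(x)\}$ for $x\in Y$. Then (L2) holds because $h(x)+a\le h(y)$ for $a\in L(x,y)$. For (L3), add $\infty$ to each old $B(x,w)$, let $B(\infty,w)=\{\infty\}$ for $w\in Y$, and let every $B(x,\infty)$ be empty.
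\end{proof}

Fix the sets $B(x,w)$ in a length system $Y$. We call $F\subseteq Y$ \emph{closed} if $F$ is finite, $o\in F$, and $B(x,w)\subseteq F$ for all $x,w\in F$. Closed sets let us build $Y$ one element at a time.

\begin{lemma}\label{closed}
Let $Y$ be a length system.
\begin{enumerate}
\item Every countable subset of $Y$ lies in the union of a chain $F_0\subseteq F_1\subseteq\cdots$ of closed sets with $|F_{n+1}\setminus F_n|\le1$. This union is a length system.
\item If $F$ is closed and $y\in Y$, then there is a greatest element $r_F(y)$ of $F$ below $y$. Moreover, there is an integer $c\ge 0$ such that $L(x,y)=L(x,r_F(y))+c$ for all $x\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with a finite set $G_0$ containing $o$, and let $G_{n+1}=G_n\cup\bigcup_{x,w\in G_n}B(x,w)$. For $n\geq1$, each element of $G_{n+1}\setminus G_n$ is strictly above an element of $G_n\setminus G_{n-1}$. By K\"onig's lemma and the ascending chain condition, the process stops. Thus every finite set lies in a closed set.

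Next let $F\subsetneq F'$ be closed, and let $y$ be minimal in $F'\setminus F$. If $y\in B(x,w)$ with $x,w\in F'\setminus\{y\}$, then $x,w<y$. This gives $x,w\in F$ and so $y\in F$, which is false. Hence $F'\setminus\{y\}$ is closed, and any chain of closed sets can be refined to one with steps of size at most one. Its union contains $B(x,w)$ whenever it contains $x$ and $w$, so it is a length system.

(2) Let $w$ be maximal among the elements of $F$ below $y$. Then $y$ is above no element of $B(x,w)$ for any $x\in F$. By (L3), $L(w,y)=\{c\}$ for some $c$, and $L(x,y)=L(x,w)+c$ for $x\in F$. In particular, $x\le y$ implies $x\le w$.
\end{proof}

\section{Gluing and Cutting}\label{Gluing}

We realize a countable length system in two steps. First we realize a closed set by gluing affine spaces along linear subspaces of different codimensions. Gluings of this kind go back to \cite{Nagata} and \cite{H79}; see also \cite{DL} and \cite{Ferrand}. Then we cut out the remaining elements by generic equations.

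Let $k$ be an uncountable field, $D=k[t_1,t_2,\dots]$ and $D_m=k[t_1,\dots,t_m]$. An ideal of $D$ is \emph{defined over} $D_m$ if it is generated by elements of $D_m$. Primes of $D_m$ extend to primes of $D$ of the same height, and the local ring at such a prime is a localization of $k(t_{m+1},\dots)[t_1,\dots,t_m]$. In particular, $\height(Q/P)=\height Q-\height P$ for finitely generated primes $P\subseteq Q$. A prime $Q$ of finite height is finitely generated, because it is the union of the chain of primes $(Q\cap D_m)D$.

Let $F$ be a closed subset of a length system. An \emph{edge} from $x$ to $y$ is a triple $e=(x,y,a)$ with $x<y$ in $F$ and $a\in L(x,y)$. Choose distinct scalars $\lambda_e\in k$, and define a surjective $k$-algebra map $\rho_e:D\to D$ by
\[
t_1\mapsto\lambda_e,\qquad t_2,\dots,t_a\mapsto0,\qquad t_{a+i}\mapsto t_i\quad(i\ge1).
\]
The kernels of these maps are pairwise comaximal. A \emph{path} $\sigma$ is a possibly empty sequence of consecutive edges. We write $|\sigma|$ for the sum of their third entries, $\rho_\sigma$ for the composite of their maps, and $\sigma^*Q$ for $\rho_\sigma^{-1}(Q)$. If $Q$ is a finitely generated prime, then $\sigma^*Q$ is a finitely generated prime of height $|\sigma|+\height Q$. By (L2), the numbers $|\sigma|$ for paths from $x$ to $y$ form the set $L(x,y)$. Define
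\[
C=\{(f_x)\in D^F : \rho_e(f_x)=f_y\text{ for every edge }e=(x,y,a)\},
\]
with projections $\pi_x:C\to D$. Let $I_x\neq0$ be the intersection of the kernels of the $\rho_e$ for the edges starting at $x$, with $I_x=D$ if there are none.

\begin{lemma}\label{glue}
The map $\pi_o$ is injective, and every $\pi_x$ is finite. Let $x,y\in F$, and let $Q$ be a prime of $D$ with $I_y\not\subseteq Q$. Then the primes $Q'$ of $D$ with $\pi_x^{-1}(Q')=\pi_y^{-1}(Q)$ are exactly the primes $\sigma^*Q$, where $\sigma$ is a path from $x$ to $y$.
\end{lemma}

\begin{proof}
There is an edge from $o$ to every other element of $F$, so $\pi_o$ is injective. For an up-set $U\subseteq F$, define $C_U\subseteq D^U$ using only the edges within $U$. Let $x$ be minimal in $U$, and put $U'=U\setminus\{x\}$. By the Chinese Remainder Theorem, $D/I_x\cong\prod_eD$, where $e$ runs over the edges starting at $x$. Thus
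\[
C_U=D\times_{D/I_x}C_{U'},
\]
and $C_U\to C_{U'}$ is onto. By induction on $|U|$, the ring $D/I_x$ is finite over $C_{U'}$. Since $I_x\subseteq\pi_x(C_U)$, it follows that all projections of $C_U$ are finite. This proves the first sentence, and it shows that $C\to C_U$ is onto for every up-set $U$.

Let $z\in F$ and $g\in I_z$, and take $U=\{z\}\cup\{u : u\not\le z\}$. We obtain $\tilde g\in C$ with $\pi_z(\tilde g)=g$ and $\pi_u(\tilde g)=0$ for $u\not\le z$.

Each $\sigma^*Q$ has the stated contraction, because $\pi_y=\rho_\sigma\pi_x$. Conversely, suppose $Q'$ has this contraction. If $I_x\subseteq Q'$, then $Q'$ contains $\ker\rho_e$ for an edge $e$ starting at $x$, and we pass to $\rho_e(Q')$. Repeating this, we write $Q'=\sigma^*Q''$ for a path $\sigma$ from $x$ to some $z$, with $I_z\not\subseteq Q''$. Then $\pi_z^{-1}(Q'')=\pi_y^{-1}(Q)$. For $g\in I_z\setminus Q''$ we get $\pi_y(\tilde g)\ne0$, so $y\le z$. By symmetry $y=z$. Since $I_y\subseteq\pi_y(C)$, we now have $Q\cap I_y=Q''\cap I_y$. Neither prime contains $I_y$, so $Q=Q''$.
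\end{proof}

The next lemma supplies the generic equations.

\begin{lemma}\label{cut}
Let $c\ge1$ and $s\ge0$. Let $W,Q_1,\dots,Q_s$ be primes defined over $D_m$ with $W\subseteq Q_i$ and $\height(Q_i/W)>c$. Then there is a finitely generated prime $P\supseteq W$ such that
\begin{enumerate}
\item $\height(P/W)=c$ and $P\cap D_m=W\cap D_m$, and
\item a prime defined over $D_m$ contains $P$ if and only if it contains some $Q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s=0$, take $P=W+(t_{m+1},\dots,t_{m+c})$. Otherwise let $A=D_m/(W\cap D_m)$. Let $J\subseteq A$ be the intersection of the primes corresponding to the $Q_i$, with nonzero generators $g_1,\dots,g_r$. Rename $cr$ of the variables after $t_m$ as $u_{ij}$, and put $h_i=\sum_ju_{ij}g_j\in A[u]$ for $1\le i\le c$.

The minimal primes of $H=(h_1,\dots,h_c)$ have height at most $c$, so none contains $J$. Each ring $(A[u]/H)_{g_j}$ is a polynomial ring in $c(r-1)$ variables over $A_{g_j}$. So $V(H)\setminus V(J)$ is covered by irreducible open sets, any two of which meet. Therefore $\sqrt H$ is a prime of height $c$ that contracts to zero in $A$. For a prime $q$ of $A$, we have $H\subseteq qA[u]$ if and only if $J\subseteq q$. Take $P$ to be the prime of $D$ corresponding to $\sqrt H$.
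\end{proof}

\begin{theorem}[The Realization Theorem]\label{realize}
Let $Y$ be a countable length system and $k$ an uncountable field. Then there are a quasi-excellent domain $R\supseteq k$ and an embedding $\vp:Y\to\Spec R$ such that
\[
\height(\vp(y)/\vp(x))=\max L(x,y)\qquad\text{for all }x\le y.
\]
Moreover, $\vp(o)=(0)$ and every maximal ideal of $R$ is in the image of $\vp$.
\end{theorem}

\begin{proof}
Write $Y=\bigcup F_n$ as in Lemma \ref{closed}, with $F_0=Y$ if $Y$ is finite, and put $r_n=r_{F_n}$. Form $C$ from $F=F_0$. To each $y\in Y$ we will attach an element $\bar y\in F$ and a finitely generated prime $P_y\not\supseteq I_{\bar y}$ of $D$ such that, for all $x,y$,
\begin{equation}\label{star}
L(x,y)=\{\height(\sigma^*P_y/P_x) : \sigma\text{ is a path from $\bar x$ to $\bar y$ with }P_x\subseteq\sigma^*P_y\}.
\end{equation}
We then put $\vp(y)=\pi_{\bar y}^{-1}(P_y)$. The extension $C/\vp(x)\subseteq D/P_x$ is finite, and by Lemma \ref{glue} the right side of \eqref{star} lists the heights of the primes of $D/P_x$ over $\vp(y)$. So on any set where \eqref{star} holds, $\vp$ is an embedding with the required relative heights.

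\emph{Choosing the primes.} For $y\in F_0$ let $\bar y=y$ and $P_y=(0)$. Then \eqref{star} holds on $F_0$. Suppose it holds on $F_n$ and $F_{n+1}=F_n\cup\{y\}$ with $y\notin F_n$. Let $w=r_n(y)$, and let $c$ be as in Lemma \ref{closed}(2). Then $L(w,y)=\{c\}$ and $c\ge1$. Set $\bar y=\bar w$.

Let $\mathcal Q$ be the finite set of primes $Q=\sigma^*P_z$ that contain $P_w$, where $z\in F_n$ and $\sigma$ is a path from $\bar w$ to $\bar z$. Here $Q$ determines $z$, since $\pi_{\bar w}^{-1}(Q)=\vp(z)$. Call $Q$ \emph{chosen} if $\height(Q/P_w)-c\in L(y,z)$. In that case $\height(Q/P_w)>c$ by (L1).

If $Q=\sigma^*P_z$ is chosen, then so is every $Q'\in\mathcal Q$ containing it. Indeed, say $Q'$ lies over $\vp(z')$. Then $Q'=\sigma^*Q''$ with $Q''\supseteq P_z$ and $\pi_{\bar z}^{-1}(Q'')=\vp(z')$. By Lemma \ref{glue} and \eqref{star}, $\height(Q'/Q)=\height(Q''/P_z)\in L(z,z')$. Now apply (L2).

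Take $m\ge n$ so large that the following are defined over $D_m$: the ideals $P_w$ and $I_{\bar w}$, the members of $\mathcal Q$, and the ideals $\rho_\sigma(P_x)$ for all $x\in F_n$ and all paths $\sigma$. Let $P_y$ be the prime given by Lemma \ref{cut} for $W=P_w$ and the chosen primes. Then
\begin{equation}\label{agree}
P_y\cap D_m=P_w\cap D_m,
\end{equation}
so $I_{\bar y}\not\subseteq P_y$. For $x\in F_n$, equation \eqref{agree} also shows that $P_x\subseteq\sigma^*P_y$ if and only if $P_x\subseteq\sigma^*P_w$. Hence the right side of \eqref{star} for the pair $(x,y)$ is $L(x,w)+c=L(x,y)$.

The members of $\mathcal Q$ that contain $P_y$ are exactly the chosen ones. Hence, for $z\in F_n$, the right side of \eqref{star} for the pair $(y,z)$ is $(L(w,z)-c)\cap L(y,z)$. This is $L(y,z)$ by (L2). The pair $(y,y)$ is trivial, so the induction is complete.

\emph{Localizing.} We claim that an ideal $J\subseteq\bigcup_y\vp(y)$ of $C$ lies in a single $\vp(y)$. First note that if all coordinates of $f\in C$ lie in $D_n$, then repeated use of \eqref{agree} gives
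\begin{equation}\label{depends}
f\in\vp(y)\iff f\in\vp(r_n(y))\qquad\text{for all }y\in Y.
\end{equation}
Suppose the claim fails. List $Y$ as $y_1,y_2,\dots$, allowing repetitions, and pick $f_i\in J\setminus\vp(y_i)$. Since $k$ is uncountable, the $k$-span of $f_1,\dots,f_i$ is not a countable union of proper subspaces. So $f_1,\dots,f_i\in\vp(z_i)$ for some $z_i\in Y$. Each $F_n$ is finite, so along a suitable subsequence of indices $i$, the element $r_n(z_i)$ has an eventual value $w_n$ for every $n$. We have $w_0\le w_1\le\cdots$, so $w_n$ equals a fixed $y_j$ for large $n$. Applying \eqref{depends} with $n$ large and then $i$ large gives $f_j\in\vp(y_j)$, a contradiction.

Let $S=C\setminus\bigcup_y\vp(y)$ and $R=S^{-1}C$. Then $R$ is a domain, and by the claim its maximal ideals are among the $\vp(y)R$. Let $N=\pi_o(S)^{-1}D$, a finite extension of $R$. By going up and Lemma \ref{glue}, every prime of $D$ that survives in $N$ lies in some $\sigma^*P_y$. It therefore has finite height and is finitely generated. By Cohen's theorem, $N$ is Noetherian.

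The local rings of $N$ are essentially of finite type over fields, so $N$ is a G-ring. A finitely generated $N$-algebra $A$ is a localization of $A_0[t_{m+1},t_{m+2},\dots]$ for some $m$ and some finitely generated $k$-algebra $A_0$. The map $A_0\to A$ is flat. Its fibers are Noetherian localizations of polynomial rings over fields, and hence are regular. So the regular locus of $A$ is the preimage of that of $A_0$, and is open. Thus $N$ is quasi-excellent. Finally, $R$ is Noetherian by the Eakin--Nagata theorem. It is quasi-excellent because quasi-excellence descends along finite injective maps of Noetherian rings \cite[Theorem 3.1]{Greco}.
\end{proof}

\section{The Lifting Theorem}\label{Lifting}

Given a Noetherian ring $R$, we construct a subring $A$ of $R[[z]]$ with $A/zA=R$ by adjoining a sufficiently general lift of each element of $R$. Adjoining elements that are transcendental modulo many primes is Heitmann's method \cite{H93,H94}, which is also used in \cite{CL}. The property we preserve at each step is flatness after inverting $z$. The idea of deducing the Noetherian property from such flatness is due to Heinzer, Rotthaus and Wiegand \cite{HRW}.

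Since $R$ need not be local, we first need a suitable form of coset avoidance.

\begin{lemma}\label{cover}
Let $\nu$ be an infinite cardinal with $\nu^{\aleph_0}=\nu$. Let $R$ be a Noetherian ring with $|R/M|>\nu$ for all maximal ideals $M$. Then $R$ is not a union of at most $\nu$ cosets of prime ideals.
\end{lemma}

\begin{proof}
We first show that the intersection of any family of primes of $R$ is the intersection of a countable subfamily (compare \cite{Bass}). Let $\mathcal S$ be the set of primes that are intersections of countable subfamilies. Suppose $\mathcal S$ has distinct minimal elements $P_1,P_2,\dots$. Some minimal prime $Q$ of $\bigcap P_i$ lies in infinitely many $P_i$. The $P_i$ that do not contain $Q$ all contain the intersection of the other minimal primes, so $Q$ is the intersection of the $P_i$ that do contain it. Hence $Q\in\mathcal S$, a contradiction. So $\mathcal S$ has finitely many minimal elements. By the descending chain condition on primes, each member of the family contains one of them, and the assertion follows.

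Now suppose the lemma fails for $R$, so that $R\ne0$. By Noetherian induction we may assume it holds for all proper quotients of $R$. Fix a cover of $R$, and let $J$ be a nonzero ideal. There is $b\in R$ lying in no member of the cover whose prime contains $J$. Then $b+J$ is covered by the other members. By translation, every coset of $J$ is a union of at most $\nu$ cosets of ideals $J\cap P\subsetneq J$, with $P$ prime. Fix such a decomposition, indexed by $\nu$, for each coset of each nonzero ideal.

Given $a\in R$, define a descending transfinite sequence of cosets containing $a$. Start with $R$, pass at each step to the first piece containing $a$, and intersect at limit ordinals. The corresponding ideals are strictly decreasing intersections of primes. By the first paragraph, the sequence reaches $\{a\}$ at a countable ordinal. Thus $a$ is determined by a countable sequence of indices, and $|R|\le\aleph_1\cdot\nu^{\aleph_0}=\nu$. This contradicts $|R/M|>\nu$.
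\end{proof}

\begin{lemma}\label{avoid}
Let $R\ne0$ be Noetherian, and let $\mu$ be an infinite cardinal with $\mu<|R/M|^{\aleph_0}$ for all maximal ideals $M$. Then $R[[z]]$ is not a union of at most $\mu$ cosets of primes not containing $z$.
\end{lemma}

\begin{proof}
Two distinct series with coefficients in $\{0,1\}$ differ by a unit times a power of $z$, so no such coset contains both. This settles the case $\mu<2^{\aleph_0}$.

Assume $\mu\ge2^{\aleph_0}$, and let $\lambda$ be the least cardinal with $\lambda^{\aleph_0}>\mu$. Then $2^{\aleph_0}<\lambda\le|R/M|$ for all $M$. If $\nu<\lambda$, then $(\nu^{\aleph_0})^{\aleph_0}=\nu^{\aleph_0}\le\mu$, so $\nu^{\aleph_0}<\lambda$. By Lemma \ref{cover}, $R$ is not a union of fewer than $\lambda$ cosets of primes. We can therefore choose distinct elements $a_\alpha\in R$, for $\alpha<\lambda$, with the following property: $a_\alpha-a_\beta\notin P$ whenever $\beta<\alpha$ and $P$ is minimal over an ideal generated by finitely many differences of terms preceding $a_\alpha$.

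A coset of a maximal ideal contains only finitely many $a_\alpha$. For suppose it contains $a_{\alpha_i}$ for $\alpha_0<\alpha_1<\cdots$. The differences $a_{\alpha_i}-a_{\alpha_0}$ generate a proper ideal, and for some $n\geq 1$ those with $i<n$ suffice. A minimal prime of this ideal contains $a_{\alpha_n}-a_{\alpha_0}$, contrary to the choice of $a_{\alpha_n}$.

Let $G$ be the set of series whose coefficients are all among the $a_\alpha$, so that $|G|>\mu$. Let $K$ be a coset of a prime $Q$ with $z\notin Q$, and choose a maximal ideal $M$ of $R$ with $Q\subseteq M+zR[[z]]$. If $g,g'\in K$ agree in degrees less than $n$, then $(g-g')/z^n\in Q$, so their coefficients of $z^n$ are congruent modulo $M$. Thus, for a member of $G\cap K$, the earlier coefficients leave only finitely many choices for the next one. Hence $|G\cap K|\le2^{\aleph_0}\le\mu$, and $\mu$ such cosets cannot cover $G$.
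\end{proof}

We next describe how to adjoin one element.

\begin{lemma}\label{adjoin}
Let $E\to T'$ be a flat map of Noetherian rings with $E$ countable. Then there are countably many cosets of primes of $T'$ such that, for every $\tau$ outside their union, the map $E[t]\to T'$ sending $t$ to $\tau$ is flat.
\end{lemma}

\begin{proof}
The ring $E$ has countably many primes $p$. For each of them, the associated primes of the fiber $T'\otimes_E\kappa(p)$ correspond to finitely many primes $Q$ of $T'$. Exclude the elements of $T'/Q$ that are algebraic over the countable field $\kappa(p)$. There are countably many of these in all. If $\tau$ avoids them, then each fiber $T'\otimes_E\kappa(p)$ is torsion-free, hence flat, over $\kappa(p)[t]$. Since $T'$ is flat over $E$, the fiberwise criterion for flatness \cite[Tag 00MP]{Stacks} shows that $T'$ is flat over $E[t]$.
\end{proof}

Consider the following condition on a Noetherian ring $R$:
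\begin{equation}\label{size}
|R|\le|R/M|^{\aleph_0}\quad\text{for every maximal ideal }M.
\end{equation}
It holds for Noetherian domains and for local rings, since these embed in $\prod_nR/M^n$ (see \cite{KO}). It also passes to quotients.

\begin{theorem}[The Lifting Theorem]\label{lift}
Let $\Lambda$ be $\mathbb Z$ or $\mathbb F_p$, and let $R\ne0$ be a flat Noetherian $\Lambda$-algebra satisfying \eqref{size}. Then there are a Noetherian domain $A$ and a nonzero element $z$ of its Jacobson radical such that
\begin{enumerate}
\item $A/zA\cong R$, and
\item $A[1/z]$ is a localization of a polynomial ring over $\Lambda$.
\end{enumerate}
Consequently, $\dim A=\dim R+1$, and $A$ is local if $R$ is. If $R$ is a domain, then $A$ is a UFD.
\end{theorem}

\begin{proof}
Let $T=R[[z]]$ and $T'=T[1/z]$. Then $T'$ is flat over $\Lambda[z]$. List $R$ as $(r_\alpha)_{\alpha<|R|}$. We recursively choose $\tau_\alpha\in r_\alpha+zT$ so that, for every finite set $s$ of indices, the map
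\[
E_s=\Lambda[z][t_\beta : \beta\in s]\longrightarrow T',\qquad t_\beta\mapsto\tau_\beta,
\]
is flat. At stage $\alpha$, apply Lemma \ref{adjoin} to $E_s$ for each finite set $s$ of earlier indices. This produces at most $\mu=|\alpha|+\aleph_0$ cosets of primes $Q$ of $T'$ to be avoided. The elements $u\in T$ for which $r_\alpha+zu$ lies in a given coset of $Q$, if there are any, form a coset of $Q\cap T$. This prime does not contain $z$. By \eqref{size}, $\mu<|R/M|^{\aleph_0}$ for all $M$. So Lemma \ref{avoid} provides a suitable $\tau_\alpha=r_\alpha+zu$.

A flat map from a domain to a nonzero ring is injective. Hence $z$ and the $\tau_\alpha$ are algebraically independent over $\Lambda$. Passing to the direct limit, $T'$ is flat over its subring $E=\Lambda[z,1/z][\tau_\alpha : \alpha<|R|]$. Define
\[
A_0=E\cap T\qquad\text{and}\qquad A=(1+zA_0)^{-1}A_0\subseteq T.
\]
Then $A$ is a domain and $z$ is in its Jacobson radical. Since $A_0[1/z]=E$, condition (2) holds and $T'$ is flat over $A[1/z]$. The map $A_0\to T/zT=R$ is onto because $\tau_\alpha\in A_0$. Its kernel is $zA_0$ because $1/z\in E$. This gives $A/zA=T/zT=R$.

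We show that $T$ is flat over $A$. As $z$ is a nonzerodivisor on both rings and $A/zA=T/zT$, we have $\Tor_i^A(T,N)=0$ for $i>0$ whenever $zN=0$. By extensions and direct limits, the same holds whenever $N[1/z]=0$. For an arbitrary $N$, it therefore holds for the kernel and cokernel of $N\to N[1/z]$. It also holds for $N[1/z]$, since $T'$ is flat over $A[1/z]$. The long exact sequences now give $\Tor_1^A(T,N)=0$.

Every maximal ideal of $A$ contains $z$, and so survives in $T$. Thus $T$ is faithfully flat over $A$, and $A$ is Noetherian. The statements on dimension and locality follow because $z$ is a nonzerodivisor lying in every maximal ideal. If $R$ is a domain, then $z$ is a prime element and $A[1/z]$ is a UFD. So $A$ is a UFD by Nagata's criterion.
\end{proof}

Every Noetherian domain satisfies the hypotheses of Theorem \ref{lift}, with $\Lambda$ its prime ring. In particular, the theorem can be applied a second time, to $A$. This gives the following.

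\begin{corollary}\label{quotient}
Every Noetherian domain is the quotient of a Noetherian UFD by a prime element. A Noetherian ring that contains a field or is torsion-free over $\mathbb Z$ is a quotient of a Noetherian UFD if and only if it satisfies \eqref{size}.
\end{corollary}

\section{Length Systems Arising from Rings}\label{FromRings}

\subsection{Quasi-excellent rings}
For these rings, the sets $L(P,Q)$ can be read from normalizations.

\begin{proposition}\label{qeLS}
If $R$ is quasi-excellent, then $\Spec R$ has a length system, which is bounded if $\dim R$ is finite.
\end{proposition}

\begin{proof}
For $P\in\Spec R$, the normalization $N_P$ of $R/P$ is finite over $R/P$. The completions of its local rings are normal, hence equidimensional, so $N_P$ is universally catenary. Let $L(P,Q)$ be the set of heights of the primes of $N_P$ over $Q$. Then (L1) holds, and $\max L(P,Q)=\height(Q/P)$ for $P\subseteq Q$. In particular, $L(P,Q)=\{1\}$ when $Q$ covers $P$.

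One may compute $L(P,Q)$ in any universally catenary domain $A$ that is a finite extension of $R/P$. Indeed, the normalization of $A$ is finite over both $A$ and $N_P$, and by the dimension formula both extensions preserve heights. Now let $Q'$ be a prime of $N_P$ over $Q$, and apply this observation to $R/Q\subseteq N_P/Q'$. We find that the heights of the primes of $N_P$ that contain $Q'$ and lie over a prime $M$ form the set $\height Q'+L(Q,M)$. This proves (L2). It also shows that $L(P,M)=L(P,Q)+L(Q,M)$ if every prime of $N_P$ over $M$ contains one over $Q$.

So (L3) holds with the following choices. If $P\subsetneq Q$, let $B(P,Q)$ consist of the contractions of those minimal primes of $QN_P$ that do not lie over $Q$. If $P\not\subseteq Q$, let $B(P,Q)=\Min(P+Q)$. Let $B(P,P)$ consist of the minimal elements of the nonnormal locus of $R/P$, which is a proper closed set. Lemma \ref{ends}(1) completes the proof.
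\end{proof}

\subsection{Local rings}
For an arbitrary local ring $R$, the exceptional sets in (L3) may be visible only in $\widehat R$. We therefore enlarge $\Spec R$ by certain finite sets of primes of $\widehat R$. The first lemma is presumably known, but we include a proof.

\begin{lemma}\label{unmixed}
Let $S\to S'$ be a flat local map of complete local rings whose closed fiber has dimension zero. If $S$ is a domain, then $\dim S'/p'=\dim S$ for every $p'\in\Ass S'$.
\end{lemma}

\begin{proof}
We induct on $d=\dim S=\dim S'$, the case $d=0$ being clear. The normalization $\bar S$ is a complete local domain finite over $S$. The finite extension $S'\otimes_S\bar S$ of $S'$ is a product of complete local rings, each satisfying the hypotheses over $\bar S$. The prime $p'$ is the contraction of an associated prime of one of them. So we may assume that $S$ is normal.

Choose a nonzero nonunit $t\in S$, so that $t\notin p'$. Let $q'\in\Min(p'+tS')$ and $q=q'\cap S\ne(0)$. Then
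\[
\depth S_q+\depth(S'/qS')_{q'}=\depth S'_{q'}\le\dim(S'/p')_{q'}=1.
\]
Hence $q'\in\Ass(S'/qS')$ and $\depth S_q=1$. By normality, $\height q=1$. By induction $\dim S'/q'=d-1$, and so $\dim S'/p'=d$.
\end{proof}

For a prime $p$ of a complete local ring $S$, write $\delta(p)=\dim S/p$. Then $\height(q/p)=\delta(p)-\delta(q)$ for $p\subseteq q$. For finite sets $\alpha,\beta\subseteq\Spec S$ and $a\in\mathbb Z$, define
\begin{align*}
\alpha\circ_a\beta&=\{q\in\beta : \text{there is $p\in\alpha$ with $p\subseteq q$ and $\height(q/p)=a$}\},\\
\alpha\wedge_a\beta&=\text{the set of minimal elements of }\bigcup\{V(p+q) : p\in\alpha,\ q\in\beta,\ \delta(p)-\delta(q)=a\}.
\end{align*}

\begin{lemma}\label{pullback}
Let $f:S\to S'$ be a flat, not necessarily local, map of complete local rings. Suppose that the maximal ideal of $S'$ is minimal over $nS'$, where $n$ is its contraction to $S$. Then the pullback $f^*\alpha=\bigcup_{p\in\alpha}\Min(pS')$ of finite sets commutes with union, intersection, difference, $\circ_a$ and $\wedge_a$.
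\end{lemma}

\begin{proof}
By going down, each member of $\Min(pS')$ contracts to $p$, and $\Min(JS')=f^*\Min(J)$ for every ideal $J$. This handles the first three operations.

Let $p'\in\Min(pS')$. The map $f$ factors through a flat local map $\widehat{S_n}\to S'$ with zero-dimensional closed fiber. The contraction $p''$ of $p'$ to $\widehat{S_n}$ is minimal over $p\widehat{S_n}$, and $p'$ is minimal over $p''S'$. The domain $(S/p)_n$ is universally catenary, so its completion is equidimensional. Together with Lemma \ref{unmixed}, this gives
\[
\delta(p')=\delta(p'')=\height(n/p)=\delta(p)-\delta(n).
\]
Thus pullback preserves differences of $\delta$. If $p\subseteq q$, then every member of $\Min(qS')$ contains a member of $\Min(pS')$. Conversely, such an inclusion contracts to $p\subseteq q$. This proves the assertion for $\circ_a$. Finally, the closed set defining $f^*\alpha\wedge_af^*\beta$ is the preimage of the one defining $\alpha\wedge_a\beta$. So the assertion for $\wedge_a$ follows from $\Min(JS')=f^*\Min(J)$.
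\end{proof}

\begin{theorem}\label{localLS}
If $R$ is a local ring, then $\Spec R$ has a bounded length system.
\end{theorem}

\begin{proof}
Let $T=\widehat R$, and write $P^*=\Min(PT)$ for $P\in\Spec R$. For $q\in P^*$, Lemma \ref{pullback} applies to both of the maps
\[
T\longrightarrow\widehat{T_q}\longleftarrow\widehat{R_P}.
\]
Call a finite set $\alpha\subseteq\Spec T$ \emph{uniform} if, for every $P\in\Spec R$, there is a finite set $\alpha_P\subseteq\Spec\widehat{R_P}$ such that $\alpha$ and $\alpha_P$ have the same pullback to $\widehat{T_q}$ for all $q\in P^*$. The uniform sets are closed under the five operations of Lemma \ref{pullback}. Let $Y$ be the set of minimal nonempty uniform sets. Distinct members of $Y$ are disjoint, and every uniform set is a union of members of $Y$.

For $Q\in\Spec R$, the set $Q^*$ is uniform, as the sets $\Min(Q\widehat{R_P})$ show. If $\alpha$ is uniform and $q\in Q^*$, then $q\in\alpha$ if and only if the maximal ideal of $\widehat{R_Q}$ belongs to $\alpha_Q$. This condition does not depend on $q$, so $Q^*\in Y$.

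For $\alpha,\beta\in Y$, the uniform set $\alpha\circ_a\beta$ is either empty or all of $\beta$. Therefore
\[
L(\alpha,\beta)=\{\height(q/p) : p\in\alpha,\ p\subseteq q\}
\]
is independent of the choice of $q\in\beta$. This independence gives (L2). The sets $L(\alpha,\beta)$ are bounded by $\dim T$, and $0\in L(\alpha,\beta)$ exactly when $\alpha=\beta$. It follows that $L(\alpha,\alpha)=\{0\}$, and that the relation $L(\alpha,\beta)\ne\emptyset$ is a partial order whose chains have length at most $\dim T$. Thus (L1) holds.

The map $P\mapsto P^*$ is an embedding. If $Q$ covers $P$ and $q\in Q^*$, then $\dim(T/PT)_q=1$ by flatness, so $L(P^*,Q^*)=\{1\}$. Every member of $Y$ is above $P^*$ for some minimal prime $P$ of $R$. By Lemma \ref{ends}(1), it remains to check (L3).

Let $B(\alpha,\beta)$ consist of the members of $Y$ contained in the uniform set $\big(\bigcup_a\alpha\wedge_a\beta\big)\setminus\beta$. There are finitely many, and they are above $\alpha$ and strictly above $\beta$. Suppose $\gamma\ge\beta$ is above none of them. Choose $r\in\gamma$ and $q\in\beta$ with $q\subseteq r$. Let $p\in\alpha$ satisfy $p\subseteq r$, and put $a=\delta(p)-\delta(q)$. Then $r$ contains some $s\in\alpha\wedge_a\beta$, and $s\in\beta$ by our assumption on $\gamma$. By definition, $s\supseteq p_1+q_1$ for some $p_1\in\alpha$ and $q_1\in\beta$ with $\delta(p_1)-\delta(q_1)=a$. Since $L(\beta,\beta)=\{0\}$, we have $q_1=s$. Hence $a\in L(\alpha,\beta)$, and
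\[
\height(r/p)=a+\height(r/q)\in L(\alpha,\beta)+L(\beta,\gamma).
\]
With (L2), this gives $L(\alpha,\gamma)=L(\alpha,\beta)+L(\beta,\gamma)$. If $\alpha=\beta$, then $a=0$ for every such $p$, so $L(\beta,\gamma)=\{\height(r/q)\}$.
\end{proof}

\section{The Main Results}\label{Main}

We start with the result that holds for posets of every cardinality.

\begin{theorem}\label{MainUFD}
Let $R\ne0$ be a Noetherian ring such that the domains $R/P$, for $P$ a minimal prime, all have the same characteristic. Then $\Spec R$ is isomorphic to a saturated subset of the spectrum of a Noetherian UFD of dimension $\dim R+2$. If $R$ is a domain, then dimension $\dim R+1$ suffices. In particular, a poset occurs in a Noetherian UFD if and only if it occurs in a Noetherian domain.
\end{theorem}

\begin{proof}
A surjection $A\to R$ induces a saturated embedding $\Spec R\to\Spec A$. So Theorem \ref{lift} settles the case of a domain.

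In general we may assume that $R$ is reduced. Then $R$ is flat over $\mathbb Z$ or over some $\mathbb F_p$. Let $Z$ be an infinite set of indeterminates with $|Z|\ge|R|$. Let $R(Z)$ be the localization of $R[Z]$ at the polynomials whose coefficients generate the unit ideal. This ring is Noetherian \cite{GH} and faithfully flat over $R$. Primes of $R$ extend to primes of $R(Z)$, and all maximal ideals of $R(Z)$ are extended. By the dimension formula for flat maps, $P\mapsto PR(Z)$ preserves relative heights, and $\dim R(Z)=\dim R$. The ring $R(Z)$ and its residue fields all have cardinality $|Z|$, so \eqref{size} holds. Now apply Theorem \ref{lift} twice, starting with $R(Z)$.
\end{proof}

We next give the two characterizations for countable posets.

\begin{theorem}\label{MainQE}
For a countable poset $X$, the following are equivalent.
\begin{enumerate}
\item $X$ occurs in a quasi-excellent ring.
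\item $X$ occurs in a quasi-excellent domain.
\item $X$ has a length system.
\end{enumerate}
In this case $X$ also occurs in a Noetherian UFD, and both domains can be chosen to have any given characteristic.
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition \ref{qeLS}. Assume (3). By Lemma \ref{closed}(1), we may take the length system to be countable. Apply Theorem \ref{realize} over an uncountable field of the given characteristic. Covers in $X$ go to pairs of primes of relative height one, so (2) holds. The UFD is provided by Theorem \ref{lift}.
\end{proof}

\begin{theorem}\label{MainLocal}
For a countable poset $X$, the following are equivalent.
\begin{enumerate}
\item $X$ occurs in a local ring.
\item $X$ occurs in a local UFD.
\item $X$ occurs in a quasi-excellent local domain.
\item $X$ occurs in a quasi-excellent ring of finite dimension.
\item $X$ has a bounded length system.
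\end{enumerate}
The domains in (2) and (3) can be chosen to have any given characteristic.
\end{theorem}

\begin{proof}
Condition (1) implies (5) by Theorem \ref{localLS}, and (4) implies (5) by Proposition \ref{qeLS}. Assume (5). By Lemmas \ref{ends}(2) and \ref{closed}(1), we may take the length system to be countable and to have a greatest element. The domain given by Theorem \ref{realize} is then local, so (3) holds in any characteristic. Next, (3) implies (2) by Theorem \ref{lift}, which preserves the characteristic. Finally, (2) implies (1), and (3) implies (4).
\end{proof}

Conditions (2) and (3) cannot in general be met by the same ring, since a normal quasi-excellent domain is catenary. We finish with three examples. The first shows that the dimension bounds in Theorem \ref{MainUFD} are sharp.

\begin{example}
In a Noetherian UFD, a height one prime is principal, so every prime covering it has height two. Let $X$ consist of saturated chains $o<a<d$ and $o<b<c<d$. By Example \ref{finite} and Theorem \ref{realize}, $X$ occurs in a Noetherian domain of dimension three. In a Noetherian UFD of dimension at most three we would have $\height a=1$ and $\height d=3$, which is impossible.

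Now let $V=\mathbb Q[\pi]_{(\pi)}$ and $R=V[t,u,v]/((\pi t-1)u,(\pi t-1)v)$. This ring has dimension two, and it has saturated chains
\[
a=(u,v)\subset(\pi,u,v)\subset(\pi,t,u,v),\qquad a'=(\pi t-1)\subset(\pi t-1,u)\subset(\pi t-1,u,v)=d.
\]
Moreover, $d$ covers $a$. Suppose this six-element poset occurs in a Noetherian UFD of dimension at most three. The images of $a$ and $a'$ are incomparable, so both are nonzero. Again $\height a=1$ and $\height d=3$, a contradiction. This also shows that the bound $\dim X+1$, stated for all finite posets in the introduction of \cite{BL}, needs a hypothesis such as the existence of a least element.
\end{example}

The second example shows that ``local'' cannot be dropped from conditions (1) and (2) of Theorem \ref{MainLocal}. It also shows that Theorem \ref{MainUFD} has no quasi-excellent analogue. It uses Hochster's tensor product construction \cite{H73}.

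\begin{example}
For $n\ge3$, let $X_n$ consist of two saturated chains, of lengths $2$ and $n$, from $x$ to $y_n$. Let $X$ be the union of the $X_n$, with only $x$ in common. In a length system for $X$ we would have $2,n\in L(x,y_n)$. But Lemma \ref{closed}(2), applied to a closed set containing $x$, shows that the sets $L(x,y_n)$ are translates of finitely many finite sets. So $X$ has no length system, and it occurs in no quasi-excellent ring.

Let $C_n$ be the ring $C$ of Section \ref{Gluing} for $F=X_n$, and let $M_n=\ker\pi_{y_n}$. The ring $H=\bigotimes_nC_n$, with the tensor product taken over $k$, is a domain, and each $M_nH$ is prime. Indeed, $H$ and $H/M_nH$ embed in polynomial rings. The formation of $C_n$ and $M_n$ commutes with extension of $k$. So $H_{M_nH}$ is the local ring that Theorem \ref{realize} attaches to $X_n$ over the fraction field of $\bigotimes_{i\ne n}C_i$.

A nonzero element of $H$ involves finitely many factors, and so lies in finitely many $M_nH$. Suppose that an ideal $J$ lies in no $M_nH$. Take $0\ne f\in J$, and take $g\in J$ outside the finitely many $M_nH$ that contain $f$. Then $f+\lambda g$ lies in no $M_nH$ for a suitable $\lambda\in k$. Hence the localization of $H$ at the complement of $\bigcup_nM_nH$ has the extensions of the $M_n$ as its maximal ideals. It is locally Noetherian, and each nonzero element lies in finitely many maximal ideals, so it is Noetherian. The nonzero primes realizing $X_n$ contain nonzero elements of $C_n$, so they do not lie in $M_iH$ for $i\ne n$. Thus $X$ occurs in a Noetherian domain, and by Theorem \ref{MainUFD} it occurs in a Noetherian UFD.
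\end{example}

The last example shows that countability is needed in Theorems \ref{MainQE} and \ref{MainLocal}, even for catenary posets of dimension three.

\begin{example}
Let $\mathbb N$ be the set of positive integers. Let $X$ be the ranked poset with a least element of rank $0$, a greatest element of rank $3$, and the following other elements. In rank $1$ there are elements $s_i$ for $i\in\mathbb N$ and $s_g$ for each function $g:\mathbb N\to\mathbb N$. In rank $2$ there are, for each pair $(i,g)$, exactly $g(i)$ elements that cover $s_i$ and $s_g$ and nothing else. Rank differences make $X$ a bounded length system. For $B(x,w)$ take the empty set if $x\le w$, and the finite set of minimal common upper bounds otherwise. We show that $X$ occurs in no Noetherian ring.

Suppose it occurs in $R$, and identify $X$ with its image. After localizing and passing to $R(t)$, we may assume that $R$ is local with infinite residue field. Let $(T,\m)$ be its completion, and put $\mathcal P_i=\Min(s_iT)$ and $\mathcal P_g=\Min(s_gT)$.

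Let $Q\in\mathcal P_g$. By Cohen's structure theorem, $T/Q$ is finite, of some rank $e(Q)$, over a regular local subring $S$ with the same residue field. The order valuation of $S$ has at most $e(Q)$ extensions $v$ to the fraction field of $T/Q$. Each satisfies $v(\m)\ge1/e(Q)$, where the value of an ideal is the least value of its elements. Comparing with the Hilbert function of $S$, we get
\begin{equation}\label{colength}
\ell\big(T/\{f : v(f)\ge N\}\big)\ge N^{d}/d!\qquad\text{for $N\in\mathbb N$, where }d=\delta(Q)\ge1.
\end{equation}
Let $P\not\subseteq Q$ be a prime of $T$. Since the residue field is infinite, some $f\in P$ has $v(f)=v(P)$ for all these $v$. The norm of $f$ in $S$ has order at most $e(Q)\max_vv(P)$. Each height one prime of $T/Q$ containing $f$ lies over a prime factor of this norm, and at most $e(Q)$ of them lie over any one factor. So at most $e(Q)^2\max_vv(P)$ height one primes of $T/Q$ contain the image of $P$.

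Put $m(g)=\sum_{Q\in\mathcal P_g}e(Q)$. For each of the $g(i)$ common covers $c$ of $s_i$ and $s_g$, choose a prime in $\Min(cT)$. It covers some $P\in\mathcal P_i$ and some $Q\in\mathcal P_g$, and then $\delta(P)=\delta(Q)$. These $g(i)$ primes are distinct. By the previous paragraph, for each $i$ there are $P\in\mathcal P_i$, $Q\in\mathcal P_g$ and a valuation $v$ of $T/Q$ as above with
\begin{equation}\label{contact}
\delta(P)=\delta(Q)\qquad\text{and}\qquad v(P)\ge\frac{g(i)}{m(g)^3\,|\mathcal P_i|}.
\end{equation}

Partition $\mathbb N$ into sets $I_1,I_2,\dots$ with $|I_m|=m+1$. If $P\ne P'$ and $\delta(P)=\delta(P')=d$, then $\dim T/(P+P')<d$. So we can choose $N_m\in\mathbb N$ such that
\[
\ell\big(T/(P+P'+\m^{mN_m})\big)<N_m^{d}/d!
\]
for all such pairs in the finite set $\bigcup_{i\in I_m}\mathcal P_i$. Define $g(i)=m^3|\mathcal P_i|N_m$ for $i\in I_m$, and now take $m=m(g)$. There are at most $m$ pairs $(Q,v)$, so two indices in $I_m$ yield the same pair in \eqref{contact}. The corresponding primes $P\ne P'$ satisfy $v(P+P'+\m^{mN_m})\ge N_m$. This contradicts \eqref{colength}.
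\end{example}

\end{document}
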